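\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,bbm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Abb}{\mathbb A}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\Der}{\operatorname{Der}_X(-\log D)}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Ss}{SS}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dimtot}{dimtot}

\begin{document}

\title[Chern classes for free divisors in any characteristic]
{Chern Classes of Logarithmic Derivations for Free Divisors on
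Singular Varieties in Any Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liao proved that, for a free divisor with Jacobian ideal of linear type
on a nonsingular variety in characteristic $0$, the Chern class of the
logarithmic derivations is the Chern-Schwartz-MacPherson class of the
complement. We extend this theorem to singular ambient varieties and to
every characteristic. In positive characteristic a tameness condition
on nearby cycles is needed. For a free divisor on a projective variety,
any two of linear type, tameness and the Chern class formula imply the
third. Tameness is automatic when linear type is witnessed by
Hasse--Schmidt integrable derivations. In particular Aluffi's conjecture
on locally quasi-homogeneous free divisors holds in characteristic $p$
when the weights and degrees are prime to $p$. Without this restriction
it fails for every $p$.
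\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$. A
\emph{pair} $(X,D)$ consists of an $n$-dimensional variety $X$ over $k$,
either nonsingular or quasi-projective, and an effective Cartier divisor
$D$ such that $U=X\smallsetminus D$ is nonsingular. We do not require
$X$ to be normal or $D$ to be reduced. The pair is \emph{free} if the
sheaf $\Der$ of derivations preserving the ideal of $D$ is locally free.

\begin{question}\label{q}
Which free pairs satisfy
\begin{equation}\label{formula}
\csm(\mathbbm 1_U)=c(\Der)\cap[X]\qquad\text{in }A_*(X)\,?
\end{equation}
\end{question}

For $p=0$ the class on the left is the Chern-Schwartz-MacPherson class.
For $p>0$ it is T.~Saito's extension of that class \cite{Sai}, obtained
from the characteristic cycle of the constant \'etale sheaf on $U$.
The earlier results closest to ours concern a nonsingular $X$ in
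characteristic $0$.
\begin{itemize}
\item Aluffi proved \eqref{formula} for free hypersurface arrangements
\cite{Alu12}, and raised the locally quasi-homogeneous case in
\cite{Alu13}.
\item Liao proved \eqref{formula} for free divisors with Jacobian ideal
of linear type \cite{Liao}, which settles Aluffi's conjecture. On
surfaces he identified the obstruction as the difference between the
Milnor and Tjurina numbers \cite{Liao12}.
\item Liao and Zhang \cite{LZ} extended that theorem to constructible
functions which are log transverse to $D$. They also proved the Euler
characteristic part of \eqref{formula} for strongly Euler homogeneous
free divisors on compact manifolds.
\end{itemize}

Our answer involves two conditions. For a closed point $x\in D$ with
local equation $f$, put
\[
V_x=\Big\{\Big(\delta(x),\frac{\delta f}{f}(x)\Big):\delta\in\Der_x\Big\}
\subset T_xX\oplus k .
\]
Its dimension does not depend on $f$. We say that a free pair is
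\emph{of linear type} if
\begin{equation}\label{lin}
\dim\{x\in D:\dim V_x\le i\}<i\qquad\text{for all }i\ge0,
\end{equation}
where $\dim\emptyset=-\infty$. For a reduced free divisor on a
nonsingular variety this is exactly Liao's hypothesis
(Lemma~\ref{cone}).

The second condition, \emph{tameness}, is given in
Definition~\ref{tame}. It always holds when $p=0$. For a free pair of
linear type it says the following. Suppose that $z_1,\dots,z_d$
($d\ge0$) vanish at $x\in D$, and that $df/f,dz_1,\dots,dz_d$ are
linearly independent in the logarithmic cotangent space at $x$. Then
wild inertia acts trivially on the nearby cycles at $x$ of the
restriction of $f$ to the slice $\{z_1=\dots=z_d=0\}$.

\begin{theorem}\label{main}
Let $(X,D)$ be a free pair over an algebraically closed field of any
characteristic.
\begin{enumerate}
\item If the pair is of linear type and tame, then \eqref{formula} holds.
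\item If $X$ is projective, any two of the following imply the third:
the pair is of linear type; it is tame; it satisfies \eqref{formula}.
\item If the pair is of linear type and not tame, there is a nonempty
finite set of subvarieties $Z\subset D$, all of one dimension $d$, with
\[
\csm(\mathbbm 1_U)-c(\Der)\cap[X]=(-1)^{n-d}\sum_Z\sw_Z\,[Z]
\]
modulo classes of dimension less than $d$. Here $\sw_Z>0$ is the Swan
conductor of the nearby cycles on a general slice transversal to $Z$.
\end{enumerate}
\end{theorem}

\begin{corol}\label{zero}
In characteristic $0$, formula \eqref{formula} holds for every free pair
of linear type, whatever the singularities of $X$ along $D$. If $X$ is
projective, it holds for no other free pair.
\end{corol}

Liao asked in \cite{Liao} about Koszul free and Euler homogeneous
divisors, and about the relation with the logarithmic comparison
theorem. For a reduced free divisor on a complex projective manifold,
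the corollary shows that those classes satisfy \eqref{formula} only when
they are already of linear type. By \cite{NM15}, formula
\eqref{formula} then implies the comparison theorem.

Tameness can be verified without \'etale cohomology. A derivation of
$\widehat\cO=\widehat\cO_{X,x}$ is \emph{logarithmically integrable} if
it is the coefficient of $t$ in a $k$-algebra homomorphism
$\varphi:\widehat\cO\to\widehat\cO[[t]]$ with
$\varphi\equiv\mathrm{id}\bmod t$ and
$\varphi(f)\in f\widehat\cO[[t]]$; see \cite{NM12}. Let
$V_x^{\mathrm{int}}\subset V_x$ be the span of the values of these
derivations. When $p=0$, the exponential series shows that
$V_x^{\mathrm{int}}=V_x$.

\begin{theorem}\label{integrable}
Let $(X,D)$ be a free pair in any characteristic such that
\begin{equation}\label{int}
\dim\{x\in D:\dim V^{\mathrm{int}}_x\le i\}<i\qquad\text{for all }i\ge0.
\end{equation}
Then the pair is of linear type and tame, and \eqref{formula} holds.
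This applies to every locally quasi-homogeneous free pair whose local
weights and degrees are nonzero in $k$.
\end{theorem}

Each of the two theorems contains the main theorem of \cite{Liao}. One
cannot simply delete the words ``characteristic $0$'' from that theorem:
Example~\ref{wild} gives a counterexample for every $p>0$.

The proof compares the characteristic cycle of $U$ with the limit cycle
of Ginzburg \cite{Gin}, in the global form used in \cite{LZ}. Ginzburg
proved that the two cycles agree over $\mathbb C$. The main new step,
Theorem~\ref{cycle}, shows that in any characteristic they agree exactly
for tame pairs, free or not. We prove it using the intersection
complexes, with finite coefficients, of the covers $\pi^e=f$. Reading
off a term linear in $e$ is in the spirit of the Iomdin--L\^e formulas.
For an isolated critical point on a nonsingular variety, the role of the
Swan conductor goes back to Deligne \cite{Del}.

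Section~2 recalls characteristic cycles and their shadows. Sections~3
and~4 compare the two sides of \eqref{formula} with the limit cycle.
Section~5 treats integrable derivations, and Section~6 combines these
results.

\section{Chern classes as shadows of characteristic cycles}

Fix a prime $\ell\ne p$ and put $\Lambda=\mathbb F_\ell$. Let $M$ be a
nonsingular variety of dimension $m$. A constructible complex $K$ of
$\Lambda$-modules on $M$ has a singular support $\Ss K\subset T^*M$,
which is a closed cone of pure dimension $m$ \cite{Bei}. It also has a
characteristic cycle $\CC K$, an integral $m$-cycle supported on $\Ss K$
\cite{Sai}. We write $\psi$ and $\phi$ for nearby and vanishing cycles,
and $\dimtot$ for the alternating sum of dimension plus Swan conductor.
We use the following results.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $\CC$ is additive in distinguished triangles. If $K$ is
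perverse, $\CC K$ is effective with support $\Ss K$
\cite[Proposition 5.14]{Sai}. If $Y\subset M$ is closed and nonsingular,
then $\CC(\Lambda_Y[\dim Y])=[T_Y^*M]$.

\item\label{S2} If no nontrivial linear combination of
$dg_1,\dots,dg_c$ lies in $\Ss K$ at any point, then
$(g_1,\dots,g_c):M\to\Abb^c$ is universally locally acyclic relative to
$K$ (\cite{Bei}, \cite[\S4]{Sai}).

\item\label{S3} If the graph of $dg$ meets $\Ss K$ at most over $x$, then
$-\dimtot\phi_g(K)_x=(\CC K,dg)_x$ \cite[Theorems 5.9 and 5.18]{Sai}.

\item\label{S4} Let $h:H\to M$ be a nonsingular closed subvariety of
codimension $d$ which is \emph{transversal} to $\Ss K$, meaning that
$\Ss K$ contains no nonzero conormal vector of $H$. Let $h^\circ$ denote
restriction to $T^*M|_H$ followed by the image, or push-forward, in
$T^*H$. Then $\Ss(h^*K)\subset h^\circ\Ss K$ and
$h^!K\cong h^*K(-d)[-2d]$. If also $\dim(\Ss K)|_H\le m-d$, then
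$\CC(h^*K[-d])=h^\circ\CC K$
\cite[\S4, Proposition 8.13, Theorem 7.6]{Sai}.

\item\label{S5} Let $Y\subset M$ be nonsingular and locally closed. Let
$\cK$ be a local system of rank $e$ on $Y$, trivialized by a Galois
cover of degree invertible in $k$. Then the extensions by zero of $\cK$
and of $\Lambda_Y^{\oplus e}$ have the same characteristic cycle
\cite[Theorem 0.1]{SY}.

\item\label{S6} Suppose that $g:M\to\Abb^c$ is universally locally
acyclic relative to $K$ outside a closed set $Z$ quasi-finite over
$\Abb^c$, and that $g(x)=0$. Then the nearby cycles over the base
$\Abb^c$ commute with base change. At $x$ they are locally constant on
the strict localization of the base, away from the image of $Z$
(\cite[Proposition 6.1]{Org}, \cite[Proposition 2.8, Corollary 2.9]{Sai}).
Hence, for lines $L\ni0$ not contained in $\overline{g(Z)}$, the
vanishing cohomology at $x$ of $K$ for the map $g^{-1}(L)\to L$ is
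independent of $L$, as a graded vector space.
\end{enumerate}

Let $\mathcal E$ be a bundle of rank $m+1$ on $X$, let
$r:\bP(\mathcal E)\to X$ be its bundle of lines, and put
$\eta=c_1(\cO(1))$. Following Aluffi \cite{Alu04}, the \emph{shadow} of
$\alpha\in A_m(\bP(\mathcal E))$ is
\[
\sh(\alpha)=c(\mathcal E)\cap r_*\big((1-\eta)^{-1}\cap\alpha\big).
\]
The Segre class is inverse to the Chern class \cite[Chapter 3]{Ful}, so
\begin{equation}\label{basis}
\sh(\eta^i\cap r^*a)=a\qquad\text{for }a\in A_i(X),\ 0\le i\le m.
\end{equation}

From now on $X$ is closed in a nonsingular $M$ to which $\cO_X(D)$
extends. If $X$ is nonsingular we may take $M=X$. If $X$ is
quasi-projective, we write $D$ as a difference of very ample divisors
and take $M$ open in a product of two projective spaces. Put
$E=T^*M|_X$. For a conical $m$-cycle $\Gamma$ in $E$, let $\sh(\Gamma)$
be the shadow of its closure in $\bP(E\oplus1)$. If $\Gamma$ lies over a
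closed set of dimension $d$, the definition gives
\begin{equation}\label{leading}
\sh(\Gamma)=\sum_Z\deg_Z(\Gamma)\,[Z]+(\text{terms of dimension}<d).
\end{equation}
Here $Z$ runs through the $d$-dimensional components of that set, and
$\deg_Z(\Gamma)$ is the degree of the fibre of $\Gamma$ over a general
point of $Z$.

Let $j:U\to X$ be the inclusion. Let $\gamma\mapsto\breve\gamma$
multiply $A_i(X)$ by $(-1)^i$. The left side of \eqref{formula} is
determined by
\begin{equation}\label{csm}
(-1)^n\,\breve c_{\mathrm{SM}}(\mathbbm 1_U)=\sh\big(\CC(j_!\Lambda[n])\big).
\end{equation}
For $p=0$ this is the Lagrangian description of MacPherson's class
\cite{Gin,Ken}. In general it is, up to the signs of the components,
Saito's characteristic class \cite[Definition 6.7]{Sai}, which is
independent of $M$. On a nonsingular projective $X$ its degree is
$\chi_c(U)$ \cite[Theorem 7.13]{Sai}.

\section{The limit cycle and the logarithmic cotangent bundle}

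Where $D$ has an equation $f$, let $W\subset E\times\Abb^1$ be the
closure of
\[
\{(y,\xi,s):y\in U,\ \xi|_{T_yU}=s\,df/f\}.
\]
It is a cone of dimension $m+1$, so $\dim W|_D\le m$. Replacing $f$ by
$uf$ transforms $W$ by $(\xi,s)\mapsto(\xi+s\,du/u,s)$. Using the
transition functions of the extension of $\cO_X(D)$ to $M$, these maps
glue the bundles $E\times\Abb^1$ to an extension
\[
0\longrightarrow E\longrightarrow\widehat E
\overset{s}{\longrightarrow}\cO_X\longrightarrow0,
\]
and $W$ becomes a subvariety of $\widehat E$. This is Ginzburg's
construction \cite{Gin}, globalized as in \cite{LZ}. The \emph{limit
cycle} is the conical $m$-cycle
\[
G=\operatorname{div}_W(s)\quad\text{in }E .
\]

\begin{defin}\label{tame}
Let $f$ be a local equation of $D$ and $z=(z_1,\dots,z_d)$ a tuple of
local functions on $M$. We call $(f,z)$ \emph{non-characteristic} at $x$
if $(\sum a_i\,dz_i(x),s)\in W_x$ implies $a_1=\dots=a_d=s=0$. For $d=0$
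we say that $f$ is \emph{admissible} at $x$.

The pair $(X,D)$ is \emph{tame} if, whenever $(f,z)$ is
non-characteristic at a closed point $x\in D$ with $z(x)=0$, wild
inertia acts trivially on the cohomology of the stalk
$(\psi_{f|X\cap\{z=0\}}\Lambda)_x$.
\end{defin}

Being non-characteristic is an open condition on $x$, because $W$ is a
closed cone. Admissible equations exist at every $x\in D$. Indeed $W_x$
is a cone of dimension at most $m$, so it misses some $(\xi,1)$, and we
may replace $f$ by $uf$ with $(du/u)(x)=-\xi$.

Now let the pair be free, and let $F$ be the bundle dual to $\Der$. The
linear map
\[
\sigma:\widehat E\to F,\qquad
\sigma(\xi,s)(\delta)=\xi(\delta)-s\,\frac{\delta f}{f},
\]
is globally defined. Let $C$ be the scheme $\sigma^{-1}(0)$. Over $U$
the map $\sigma$ is surjective and $C=W$.

\begin{lemma}\label{cone}
A free pair is of linear type if and only if $C=W$ as sets. If $X$ is
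nonsingular and $D$ is reduced, this holds if and only if the ideal
$J=(f,\partial_1f,\dots,\partial_nf)$ is of linear type.
\end{lemma}

\begin{proof}
The fibre $C_x$ has dimension $m+1-\dim V_x$. Thus \eqref{lin} says that
$\dim C|_D\le m$. Since $C$ is locally defined by $n$ equations in a
variety of dimension $n+m+1$, all its components have dimension at least
$m+1$. This proves the first assertion.

For the second take $M=X$. The logarithmic derivations are the syzygies
of the given generators of $J$, so locally
$C\cong\operatorname{Spec}\operatorname{Sym}J$. If $C$ is irreducible,
it is a generically reduced complete intersection, and hence integral.
Finally, $\operatorname{Sym}J$ is a domain exactly when it equals the
Rees algebra.
\end{proof}

The second assertion is a case of a classical criterion \cite{Hun}; see
\cite{dV} for related rank conditions. The equality $C=W$ gives the
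description of tameness stated in the introduction. The next proposition
adapts the top Chern class computation of \cite{Liao}, keeping track of
the excess components.

\begin{prop}\label{algebra}
For every free pair, $c(F)\cap[X]=\sh(G)+R$, where $R=0$ if the pair is
of linear type. Otherwise, for some $d$, the class $R$ is represented by
a nonzero effective $d$-cycle plus cycles of smaller dimension.
\end{prop}

\begin{proof}
The map $\sigma$ gives a section of $r^*F\otimes\cO(1)$ on
$\bP(\widehat E)$ with zero scheme $\bP(C)$. By \eqref{basis}, the class
\[
\alpha=c_n(r^*F\otimes\cO(1))\cap[\bP(\widehat E)]
=\sum_{i=0}^n\eta^i\cap r^*\big(c_{n-i}(F)\cap[X]\big)
\]
has shadow $c(F)\cap[X]$. On the other hand,
$\alpha=\sum_a m_a\,0^![C_a]$ by \cite[\S\S6.1, 14.1]{Ful}. Here the
$C_a$ are the components of the normal cone of $\bP(C)$, the $m_a>0$ are
their multiplicities, and $0^!$ is intersection with the zero section of
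$r^*F\otimes\cO(1)$.

Exactly one $C_a$ does not lie over $D$, and it contributes $[\bP(W)]$.
On $\bP(W\oplus1)$, the divisor at infinity $\bP(W)$ is linearly
equivalent to the divisor of $s$, which is the closure of $G$. Since
$c(\widehat E)=c(E)$, we obtain $\sh[\bP(W)]=\sh(G)$.

Let $R$ be the shadow of the remaining contributions. Every $C_a$ has
dimension $n+m$. In the linear type case $\dim\bP(C)|_D<m$, so no $C_a$
lies over $D$, and $R=0$.

Otherwise $\bP(C)$ has a component over $D$, and so does its normal
cone. Let $C_a$ be any component lying over $D$, let $Z$ be its image in
$X$, and put $\kappa=k(Z)$. The shadow of $0^![C_a]$ is $b[Z]$ plus
terms of smaller dimension. The integer $b$ is the degree of the
intersection of the generic fibre of $C_a\to Z$ with the zero section of
$\cO(1)^{\oplus n}$ on $\Pbb^m_\kappa$. The total space of this bundle
is an open subset of $\Pbb^{m+n}_\kappa$, in which the zero section is a
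linear subspace. The generic fibre has dimension $n+m-\dim Z\ge n$. By
B\'ezout's theorem, $b$ is the degree of its closure, so $b>0$. Taking
for $d$ the largest dimension of these images $Z$ completes the proof.
\end{proof}

\section{The characteristic cycle of the complement}

Freeness is not assumed in this section. We study the cycle
\[
\Delta=\CC(j_!\Lambda[n])-G .
\]
It lies over $D$, since over $U$ both terms are the conormal bundle.

Until Theorem~\ref{cycle} we work locally. Thus $M$ is affine, $f$ is a
function on $M$, and $U$ is a nonsingular closed subscheme of
$\{f\neq0\}$ of pure dimension $n\ge1$, with closure $X$. We allow $U$
to be reducible, so that we can pass to slices. We assume that $f$ is
admissible everywhere. Then the linear projection $W\to T^*M$ is finite,
and $f$ has no critical point on $U$.

The complexes $j_!\Lambda[n]$ and $\Psi=\psi_f(\Lambda_U)[n-1]$ are
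perverse (\cite[4.1.3]{BBD}, \cite[\S4]{Ill}). Write
$\Psi=\Psi^t\oplus\Psi^w$, where $\Psi^t$ is the part fixed by wild
inertia. Let $\sw_x(f)$ be the Swan conductor of
$H^{n-1}(\psi_f\Lambda_U)_x$. If $\Psi^w$ is supported at $x$, then by
perversity it is concentrated in degree $0$. In that case
\begin{equation}\label{positive}
\sw_x(f)>0\iff\Psi^w\ne0 .
\end{equation}

Let $M_1=M\times\Abb^1$, with last coordinate $\pi$, and identify $M$
with $\{\pi=0\}$. For $e\ge1$ invertible in $k$, put
\[
U_e=\{(y,\pi):y\in U,\ \pi^e=f(y)\}.
\]
Let $\cK_e$ be the direct image of $\Lambda$ under $U_e\to U$. Let
$N_e\subset T^*M_1$ be the closure of the conormal bundle of $U_e$. On
$U_e$ we have $d\pi=(\pi/e)\,df/f$. Hence there is a morphism
\begin{equation}\label{NW}
N_e\to W,\qquad (y,\pi,\ \xi-\tau\,d\pi)\mapsto(y,\xi,\ s=\pi\tau/e),
\end{equation}
which over $U$ is the base change of $U_e\to U$. It is quasi-finite over
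the points where $d\pi\notin N_e$. It also shows that
\begin{equation}\label{star}
\begin{gathered}
\text{where $(f,z)$ is non-characteristic,}\\
\textstyle\sum a_i\,dz_i-\tau\,d\pi\in N_e\ \text{ implies }\ a_1=\dots=a_d=0.
\end{gathered}
\end{equation}

\begin{defin}
An \emph{$e$-extension} is a constructible complex $Q$ on $M_1$ which
equals $\Lambda_{U_e}[n]$ on $\{\pi\ne0\}$, and for which the
specialization map $Q|_{\pi=0}\to\psi^t_\pi Q=\Psi^t[1]$ to the tame
nearby cycles is an isomorphism.
\end{defin}

For such a complex, $\phi_\pi Q=\Psi^w[1]$, with the inertia action
restricted to the subgroup of index $e$.

Let $T$ be a topological generator of tame inertia. The group
$\operatorname{Aut}(\Psi^t)$ is finite, because $\Lambda$ is finite. So
$T^e=1$ on $\Psi^t$ for all sufficiently divisible $e$ invertible
in $k$.

\begin{lemma}\label{IC}
If $T^e=1$ on $\Psi^t$, then the intermediate extension $P_e$ of
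$\Lambda_{U_e}[n]$ to $M_1$ is an $e$-extension.
\end{lemma}

\begin{proof}
The restriction to $\{\pi=0\}$ of the full direct image of
$\Lambda_{U_e}[n]$ is the cone of $T^e-1:\Psi^t\to\Psi^t$. The
restriction of $P_e$ is the perverse truncation of this cone in degrees
$\le-1$ \cite[1.4.23]{BBD}. It is therefore
$\ker(T^e-1)[1]=\Psi^t[1]$.
\end{proof}

\begin{lemma}\label{restrict}
Let $h:H\to M$ be of codimension $d<n$ and transversal to
$\Ss(j_!\Lambda)$. If $Q$ is an $e$-extension, then
$Q|_{H\times\Abb^1}[-d]$ is an $e$-extension for $U\cap H\subset H$.
\end{lemma}

\begin{proof}
We must show that $\psi^t_f\Lambda_U=\varinjlim_c(Rj_*\cK_c)|_D$
commutes with $h^*$. By \ref{S1} and \ref{S5},
$\Ss(j_!\cK_c)=\Ss(j_!\Lambda)$ for every $c$ invertible in $k$. By
\ref{S4}, $h^!j_!\cK_c$ has zero stalks on $\{f=0\}$. The local system
$\cK_c$ is self-dual. Verdier duality then shows that $h^*Rj_*\cK_c$ is
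the full direct image of its restriction to $\{f\ne0\}$. Now pass to the
limit.
\end{proof}

Call $g$ a \emph{test function} at $x\in D$ if $dg(x)\ne0$ and, over a
punctured neighbourhood of $x$, the graph of $dg$ avoids
$\Ss(j_!\Lambda)$, $\Ss\Psi^t$ and the image of $W\cap\{fs=0\}$ in
$T^*M$. Test functions exist with any prescribed nonzero $dg(x)$. To see
this, add to a function with that differential a general member of a
finite-dimensional subspace of $\mathfrak m_x^2$ whose differentials
generate $\Omega^1_M$ away from $x$. The three sets have dimension at
most $m$, so the resulting graph meets them in a finite set.

\begin{prop}\label{isolated}
Let $x\in D$. Suppose that for two different values of $e$ there is an
$e$-extension $Q_e$ such that, over a punctured neighbourhood of $x$ in
$M_1$, we have $\Ss Q_e=N_e$ and $d\pi\notin N_e$. Then near $x$ the
complex $\Psi^w$ is supported at $x$, and every test function satisfies
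\[
(\Delta,dg)_x=\sw_x(f).
\]
\end{prop}

\begin{proof}
We shrink $M$ around $x$ as needed. The assertion about $\Psi^w$ follows
from \ref{S2}. By hypothesis $\CC Q_e=[N_e]+m_e[T_x^*M_1]$ for some
integer $m_e$.

\emph{Step 1: the polar curve.} The intersection of $W$ with
$\{\xi=dg\}$ is finite over $M$, its components have dimension at least
one, and $fs$ vanishes on it only over $x$. It is therefore a curve; let
$\Gamma_0$ be the intersection cycle. Write $\ord_{\Gamma_0}$ for the
degree of the part over $x$ of the divisor of a function on $\Gamma_0$.
Commutativity of intersections gives $(G,dg)_x=\ord_{\Gamma_0}s$. We
claim that
\begin{equation}\label{polar}
(N_e,dg)_x-(N_e,d\pi)_x=e\,(G,dg)_x-\ord_{\Gamma_0}f .
\end{equation}

Intersect the $m$-dimensional scheme $\bP(N_e)$ with the imbedding
\[
M_1\times\Pbb^1\to\bP(T^*M_1),\qquad [a:b]\mapsto[a\,dg-b\,d\pi],
\]
which has codimension $m-1$. Away from $\{x\}\times\Pbb^1$ we have
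$a\neq0$ on the intersection, since $d\pi\notin N_e$. That part of the
intersection is thus the inverse image of $\Gamma_0$ under \eqref{NW},
with $\tau=b/a$. It lies over $U$, and $b\neq0$ on it. So the
intersection is proper, and both numbers on the left of \eqref{polar}
are defined.

The intersection cycle $\Gamma$ is a multiple of $\{x\}\times\Pbb^1$
plus a cycle $\Gamma_1$, which over $U$ is the \'etale cover of
$\Gamma_0$ of degree $e$. The left side of \eqref{polar} is the degree
over $x$ of $\Gamma\cdot(\{b=0\}-\{a=0\})$. The curve
$\{x\}\times\Pbb^1$ contributes zero. The cycle $\Gamma_1$ is finite
over $M$, and on it $\tau^e=e^es^e/f$. Hence
\[
e\ord_{\Gamma_1}\tau=e\ord_{\Gamma_0}(s^e/f),
\]
which proves \eqref{polar}.

\emph{Step 2: two Milnor formulas.} The projection $q:M_1\to M$ is
finite on the support of $Q_e$, with at most one point over $x$. So
$\phi_g(q_*Q_e)_x=\phi_g(Q_e)_x$. In the Grothendieck group,
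$[q_*Q_e]=[j_!\cK_e[n]]-[\Psi^t]$. Apply \ref{S3} to $g$ on $M$ and on
$M_1$, and use \ref{S5}. This gives
\[
e\,(\CC(j_!\Lambda[n]),dg)_x-(\CC\Psi^t,dg)_x=(N_e,dg)_x+m_e .
\]
Next apply \ref{S3} to $\pi$. A tame extension of degree $e$ multiplies
Swan conductors by $e$, so
\[
\dim\Psi^w_x+e\sw_x(f)=(N_e,d\pi)_x+m_e .
\]
Subtracting and using \eqref{polar}, we find
\[
e\big((\Delta,dg)_x-\sw_x(f)\big)
=(\CC\Psi^t,dg)_x+\dim\Psi^w_x-\ord_{\Gamma_0}f .
\]
The right side is independent of $e$, and the equation holds for two
values of $e$. The coefficient of $e$ must therefore vanish.
\end{proof}

Fix two different integers $e_1,e_2$, invertible in $k$, with
$T^{e_1}=T^{e_2}=1$ on $\Psi^t$. Let $B_e\subset D$ be the union of the
set where $d\pi\in N_e$ and the images of the components of $\Ss P_e$
not contained in $N_e$. This is a closed set. Put
$B=B_{e_1}\cup B_{e_2}$.

\begin{prop}\label{slice}
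The image of the support of $\Delta$ in $X$ is $B$. Let $Z$ be a
component of $B$, of dimension $d$. For a general point $x\in Z$ and
general $z_1,\dots,z_d$ vanishing at $x$, the tuple $(f,z)$ is
non-characteristic at $x$, and with $H=\{z=0\}$ we have
\[
\deg_Z(\Delta)=\sw_x(f|_{X\cap H})>0 .
\]
\end{prop}

\begin{proof}
\emph{Step 1: $\Delta$ vanishes outside $B$.} At a point
$x\in D\smallsetminus B$ we have $\Psi^w_x=0$, by Lemma~\ref{IC} and
\ref{S2}. Proposition~\ref{isolated} gives $(\Delta,dg)_x=0$ for all
test functions. If some component of $\Delta$ did not lie over $B$, we
could choose such an $x$, and $g$, with $dg(x)$ on that component and on
no other. Then $(\Delta,dg)_x$ would be nonzero.

\emph{Step 2: choice of the slice.} Choose a nonsingular point $x$ of
$Z$ lying on no other component of $B$. For general $x$, each component
of $\Delta$ whose image contains $x$ has image $Z$, and its projective
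closure is flat over $Z$ near $x$. Moreover, for $e=e_1,e_2$,
\[
\dim W_x\le m-d,\quad \dim\Ss(j_!\Lambda)_x\le m-d,\quad
\dim(\Ss P_e)_x\le m+1-d .
\]
Take the $z_i$ general in a finite-dimensional space of generators of
the ideal of $x$, and take $c\in k^d$ general. A general $d$-dimensional
linear subspace meets a cone of codimension at least $d$ only at the
origin. Also, $H$ meets any given varieties over
$M\smallsetminus\{x\}$ properly. After shrinking $M$ we therefore have:
\begin{enumerate}[label=(\alph*)]
\item $B=Z$, the map $z|_Z$ is \'etale, $H$ is nonsingular, and
$Z\cap H=\{x\}$;
\item $(f,z)$ is non-characteristic everywhere, and $H$ is transversal
to $\Ss(j_!\Lambda)$;
\item $W|_{D\cap H}$ and $\Ss(j_!\Lambda)|_H$ have dimension at most
$m-d$;
\item $H_c=\{z=c\pi\}\subset M_1$ is transversal at $x$ to
$\Ss P_{e_1}$ and $\Ss P_{e_2}$.
\end{enumerate}
By (c) and the quasi-finiteness of \eqref{NW} outside $B$,
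\begin{equation}\label{small}
\dim N_e|_{(D\cap H)\smallsetminus\{x\}}\le m-d .
\end{equation}

\emph{Step 3: the multiplicity.} Denote by a prime the objects attached
to $U\cap H\subset H$. By (b), $f|_H$ is admissible, and
$W|_H\to T^*H\times\Abb^1$ is finite. By (c), no component of $W|_H$
lies over $D$. Over $U$ the intersection $W|_H$ is transversal and maps
isomorphically to $W'$. Taking the divisor of $s$ gives
$G'=h^\circ G$. With \ref{S4}, this yields
\begin{equation}\label{sliced}
\Delta'=h^\circ\Delta=\deg_Z(\Delta)\,[T_x^*H].
\end{equation}
For the last equality, $\Delta|_H$ is the fibre of $\Delta$ at $x$ by
(a), and a finite linear projection of a cone onto a vector space has
the degree of the cone.

By Lemma~\ref{restrict}, $Q_e=P_e|_{H\times\Abb^1}[-d]$ is an
$e$-extension for the slice. Away from $x$, \eqref{star} shows that
$H\times\Abb^1$ is transversal to $\Ss P_e=N_e$. It also shows, with
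\ref{S4}, that $d\pi\notin\Ss Q_e$ there. Since $\Ss Q_e$ has pure
dimension $m-d+1$, \eqref{small} implies that $\Ss Q_e=N'_e$ away from
$x$. Proposition~\ref{isolated} and \eqref{sliced} now give
$\deg_Z(\Delta)=\sw_x(f|_{X\cap H})$.

\emph{Step 4: positivity.} Choose $e\in\{e_1,e_2\}$ with
$Z\subset B_e$. By \eqref{positive} it suffices to prove that
$\phi_\pi(Q_e)_x\ne0$. The slice $H\times\Abb^1$ need not be transversal
to $\Ss P_e$ at $x$, so we compare it with $H_c$.

By \eqref{star} and \ref{S2}, the map $(\pi,z):M_1\to\Abb^{1+d}$ is
universally locally acyclic relative to $P_e$ outside $Z$. The set $Z$
is quasi-finite over $\Abb^{1+d}$ and maps into $\{\pi=0\}$. Apply
\ref{S6} to the lines $z=0$ and $z=c\pi$. We are reduced to proving that
$\phi_\pi(P_e|_{H_c})_x\ne0$.

The set $(\Ss P_e)|_{H_c}$ has dimension at most $m+1-d$. This holds
over $x$ by the choice of $x$, over the rest of $\{\pi=0\}$ by
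\eqref{small}, and over $U_e$ by transversality. By \ref{S1} and
\ref{S4}, the cycle $\CC(P_e|_{H_c}[-d])$ is effective, and its support
$\Sigma$ is the whole image of $(\Ss P_e)|_{H_c}$ in $T^*H_c$. By
\eqref{star}, the graph of $d\pi$ avoids $\Sigma$ away from $x$.

The graph does meet $\Sigma$ at $x$. This is clear if $d\pi\in N_e$ at
$x$. If not, the definition of $B_e$ shows that $\Ss P_e$ has a
component with image $Z$. Its fibre at $x$ has dimension $m+1-d$, and by
(d) it maps finitely, hence surjectively, to $T_x^*H_c$. In both cases
the intersection number with $d\pi$ is positive, and \ref{S3} gives
$\phi_\pi(P_e|_{H_c})_x\ne0$.

Thus $\deg_Z(\Delta)>0$ for every component $Z$ of $B$. Together with
Step~1, this also proves the first assertion.
\end{proof}

\begin{theorem}\label{cycle}
A pair $(X,D)$, free or not, satisfies $\CC(j_!\Lambda[n])=G$ if and
only if it is tame.
\end{theorem}

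\begin{proof}
The assertion is local along $D$. If $\Delta\ne0$,
Proposition~\ref{slice} produces a non-characteristic slice with wild
nearby cycles. Conversely, let $\Delta=0$, and let $(f,z)$ be
non-characteristic at $x$, with $z(x)=0$. Then $f$ is admissible near
$x$, and $B=\emptyset$ by Proposition~\ref{slice}. By \eqref{star} and
\ref{S2}, the map $(\pi,z)$ is universally locally acyclic relative to
$P_{e_1}$ near $x$. Restrict to $z=0$. The inertia subgroup of index
$e_1$ then acts trivially on the nearby cycles of the slice at $x$, and
this subgroup contains wild inertia.
\end{proof}

\section{Integrable derivations and tameness}

In the two lemmas below, $X$ may be any scheme of finite type over $k$
with an effective Cartier divisor $D$. Germs are taken in the \'etale
topology. Put $\rho(x)=\dim V_x^{\mathrm{int}}$, and let $\overline V_x$
be the image of $V_x^{\mathrm{int}}$ in $T_xX$.

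A \emph{flow} at $x$ is a germ of morphism
$\Phi:(X\times\Abb^1,(x,0))\to(X,x)$ which is the identity for $t=0$ and
satisfies $\Phi^*f=uf$ for a unit $u$. Its \emph{velocity} is
$(\partial_t\Phi,\partial_tu)(x,0)$.

The velocities of flows span $V_x^{\mathrm{int}}$. Indeed, completing a
flow gives an integrable derivation. Conversely, write
$\Phi=\mathrm{id}+t\Phi_1$ in affine coordinates and $u=1+tu_1$. The
conditions on $(\Phi_1,u_1)$ are polynomial equations. By Artin
approximation \cite{Art}, a formal solution can be replaced by an
\'etale-local one with the same value at $(x,0)$.

For a flow $\Phi$, the map $(\Phi,t)$ is an automorphism of the germ of
$X\times\Abb^1$, as one sees on completed local rings. Since $\rho$ is
an \'etale-local invariant, $\rho(\Phi(y,t))=\rho(y)$ for $y\in D$ and
$(y,t)$ near $(x,0)$. Note also that a flow at $x$ is a flow at all
nearby points.

\begin{lemma}\label{product}
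Let $z=(z_1,\dots,z_d)$ vanish at $x$, and suppose that
$dz:\overline V_x\to k^d$ is onto. Let $(X',D')$ be the slice $\{z=0\}$.
Then $(X,D)\cong(X',D')\times\Abb^d$ as germs at $x$. If \eqref{int}
holds near $x$ for $(X,D)$, it holds near $x$ for $(X',D')$.
\end{lemma}

\begin{proof}
Choose $d$ flows whose velocities have linearly independent images under
$dz$. Compose them to a germ $\Phi:X\times\Abb^d\to X$. The automorphism
$(\Phi,t)$ carries $X'\times\Abb^d$ to a subscheme of $X\times\Abb^d$
defined by $d$ equations with invertible Jacobian matrix in $t$. That
subscheme is \'etale over $X$. So $\Phi:X'\times\Abb^d\to X$ is \'etale,
and it pulls $D$ back to $D'\times\Abb^d$.

Flows of $X'$ and translations are flows of the product. Conversely, a
flow of the product can be restricted to a copy of $X'$ and projected to
a flow of $X'$. Hence $\rho(y,t)=\rho'(y)+d$, which gives the last
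assertion.
\end{proof}

The next proof uses the principle, familiar from Verdier's monodromic
sheaves \cite{Ver}, that invariance under scaling forces tameness.

\begin{lemma}\label{scaling}
If \eqref{int} holds near $x\in D$, then for every local equation $f$,
wild inertia acts trivially on the cohomology of $(\psi_f\Lambda)_x$.
\end{lemma}

\begin{proof}
We may assume $p>0$. Apply Lemma~\ref{product} with
$d=\dim\overline V_x$. The slice has $\rho'(x)\le1$. By \eqref{int},
$\rho'(x)=1$, and $x$ is isolated in $\{\rho'\le1\}$. Flows preserve
$\rho'$, so every flow of $X'$ fixes $x$. One of them therefore has
velocity $(0,a)$ with $a\ne0$. Its product with the identity of $\Abb^d$
is a flow $\Phi$ of $X$ with $\Phi(x,t)=x$, $\Phi^*f=uf$ and
$\partial_tu(x,0)\ne0$.

We can then use $\lambda=u$ as the parameter in place of $t$.
Specializing $\lambda$, we obtain, for all but finitely many
$\lambda\in k^*$, an automorphism of the henselization of $X$ at $x$
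taking $f$ to $\lambda f$.

Let $L$ be the finite Galois extension of $k((f))$ cut out by the action
on the cohomology of $(\psi_f\Lambda)_x$. Let $I$ be its group, with
ramification subgroups $I_i$. By transport of structure, the
automorphism $f\mapsto\lambda f$ extends to $L$ for each of these
$\lambda$. Choose $\lambda$ of prime order $N$, where $N$ exceeds $p$,
$|\operatorname{Aut}I|$, and every $i$ with $I_i\ne1$.

Then $L/k((f^N))$ is Galois. Its group contains an element $\gamma$ of
order $N$, which must centralize $I$. By
\cite[IV, \S2, Proposition 9]{Ser}, conjugation by $\gamma$ acts on
$I_i/I_{i+1}\subset k$, for $i\ge1$, as multiplication by $\zeta^i$,
where $\zeta$ is a primitive $N$th root of unity. Thus $I_i=I_{i+1}$ for
$1\le i<N$. Since $I_N=1$, we get $I_1=1$.
\end{proof}

\begin{prop}\label{inttame}
Every pair satisfying \eqref{int} is tame.
\end{prop}

\begin{proof}
Otherwise $\Delta\ne0$, by Theorem~\ref{cycle}. Take $Z$, $d$, $x$ and
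$z$ as in Proposition~\ref{slice}. By \eqref{int}, a general $x\in Z$
has $\rho(x)>d$, so $\dim\overline V_x\ge d$. For general $z$, the map
$dz:\overline V_x\to k^d$ is then onto. By Lemmas~\ref{product}
and~\ref{scaling}, the slice has tame nearby cycles at $x$. This
contradicts Proposition~\ref{slice}.
\end{proof}

A pair is \emph{locally quasi-homogeneous} if its germ at each closed
point of $D$ is isomorphic to the germ at the origin of some
$(X_0,\{f=0\})$. Here $X_0\subset\Abb^N$ is stable under a diagonal
action of $\mathbb G_m$ with positive weights, and $f$ is homogeneous.

\begin{prop}\label{lqh}
A locally quasi-homogeneous pair whose weights and degrees $\deg f$ are
nonzero in $k$ satisfies \eqref{int}.
\end{prop}

\begin{proof}
At each $x\in D$ the group action gives a flow with velocity
$(0,\deg f)$. So $\rho(x)=\dim\overline V_x+1$. The vector field of this
flow vanishes only at $x$, since the weights are nonzero in $k$.

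Let $Z\subset D$ be irreducible and closed. Choose $x\in Z$ with
$b=\dim\overline V_x$ maximal. Take $b$ flows whose vector fields give a
basis of $\overline V_x$. By maximality they give a basis of
$\overline V_y$ for all $y\in Z$ near $x$. The vector field of the
action at $x$ thus restricts to a section of a bundle of rank $b$ on the
germ of $Z$, with an isolated zero. Hence $\dim Z\le b<\rho(x)$. The set
$\{\rho\le i\}$ is closed, because flows persist at nearby points.
Applying the inequality to its components gives \eqref{int}.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{main}]
The dual of $c(\Der)\cap[X]$ is $(-1)^nc(F)\cap[X]$. Put
$\gamma=\csm(\mathbbm 1_U)-c(\Der)\cap[X]$. By \eqref{csm} and
Proposition~\ref{algebra},
\begin{equation}\label{difference}
(-1)^n\breve\gamma=\sh(\Delta)-R .
\end{equation}
Linear type gives $R=0$, and tameness gives $\Delta=0$ by
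Theorem~\ref{cycle}. This proves (1).

If the pair is of linear type and not tame, then $R=0$ and
$\Delta\ne0$. By \eqref{leading} and Proposition~\ref{slice}, the
leading term of $\sh(\Delta)$ is $\sum\sw_Z[Z]$, with every $\sw_Z>0$.
This proves (3).

On a projective variety a nonzero effective cycle has positive degree,
so it is not rationally equivalent to zero. Hence (3) shows that linear
type and \eqref{formula} imply tameness. If the pair is tame and
satisfies \eqref{formula}, then \eqref{difference} gives $R=0$. By
Proposition~\ref{algebra} the pair is then of linear type. This
proves (2).
\end{proof}

Corollary~\ref{zero} follows, since there is no wild inertia when $p=0$.

\begin{proof}[Proof of Theorem \ref{integrable}]
Since $V_x^{\mathrm{int}}\subset V_x$, condition \eqref{int} implies
\eqref{lin}. It implies tameness by Proposition~\ref{inttame}, so
Theorem~\ref{main}(1) applies. The last assertion follows from
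Proposition~\ref{lqh}.
\end{proof}

We close with a singular example and two examples showing that the
hypotheses are needed.

\begin{example}
Let $X$ be a normal quasi-projective toric variety. Let $D$ be an
invariant Cartier divisor whose multiplicity along every boundary
component is positive and nonzero in $k$. Then $\Der$ is trivial. The
torus action gives $\rho\ge i+1$ on boundary orbits of dimension $i$, so
\eqref{int} holds. Formula \eqref{formula} reads
$\csm(\mathbbm 1_U)=[X]$. Over $\mathbb C$ this is the identity behind
Ehlers' formula for toric varieties \cite{BBF}. That formula and Liao's
theorem are thus cases of one statement.
\end{example}

\begin{example}\label{wild}
Let $p>0$ and $D=\{y^{p+1}=x^pz\}\subset\Pbb^2$. The only singular point
has the quasi-homogeneous equation $y^{p+1}-x^p$. Its Jacobian ideal
$(x^p,y^p)$ is a complete intersection, hence of linear type. The fields
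\[
x\partial_x+y\partial_y+z\partial_z,\qquad \partial_x,\qquad
x^p\partial_y+y^p\partial_z
\]
are logarithmic along the affine cone. Their determinant is its reduced
equation up to sign, so they form a basis. Thus
$\Der\cong\cO(1)\oplus\cO(1-p)$, and its second Chern number is $1-p$.
The normalization $\Pbb^1\to D$ is bijective, so $\chi_c(U)=1$. Formula
\eqref{formula} therefore fails, and the Swan conductor in
Theorem~\ref{main}(3) equals $p$.
\end{example}

\begin{example}
Let $p\ge3$, and let $D=\{x^p=xy^{p-1}\}\subset\Pbb^2$, a union of $p$
concurrent lines. At their common point $o$, a basis of $\Der$ is
$x\partial_x+y\partial_y$, $(x^{p-1}-y^{p-1})\partial_y$. It gives
$V_o=0$, so the pair is not of linear type. Nevertheless
$\Der\cong\cO(1)\oplus\cO(2-p)$ has second Chern number
$2-p=\chi_c(U)$. Since \eqref{formula} holds away from $o$, it holds on
$\Pbb^2$. By Theorem~\ref{main}(2) the pair is not tame. So the two
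terms in \eqref{difference} can cancel, and in positive characteristic
\eqref{formula} alone implies neither of the other two conditions.
\end{example}

\end{document}
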